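\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]

\newcommand{\G}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}

\title{Uniformly recurrent subgroups and greedy colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that every uniformly recurrent subgroup $Z$ of a
countable group is the stability system of a minimal $Z$-proper action, a
theorem of Elek and of Matte Bon and Tsankov. The action comes from one greedy
coloring of a coset space by real numbers. For finitely generated groups we
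also recover Elek's refinement that the action can be a Bernoulli subshift over
a finite alphabet. Here a greedy rule and the pigeonhole principle replace
nonrepetitive colorings and the Lov\'asz Local Lemma.
\end{abstract}

\tableofcontents

\section{Introduction}
The subgroups of a countable group $\G$ form a closed subset $\Sub(\G)$ of
$\{0,1\}^\G$, which is preserved by conjugation. Following Glasner and Weiss
\cite{GW}, a minimal nonempty closed invariant set $Z\subset\Sub(\G)$ is called
a {\bf uniformly recurrent subgroup} (URS). By a {\bf system} we mean a
nonempty compact metrizable space $X$ on which $\G$ acts by homeomorphisms.
For $x\in X$, write $\Stab(x)$ for the stabilizer of $x$ and $\Stab^0(x)$ for
the group of elements that fix a neighborhood of $x$ pointwise. The
{\bf stability system} of $X$ is the closure of
$$\{\Stab(x)\,\mid\, x\in X,\ \Stab(x)=\Stab^0(x)\}\,.$$
Glasner and Weiss showed that it is a URS when $X$ is minimal, and asked whether
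every URS arises in this way. Elek \cite{E1} answered the question for finitely
generated groups, using the following notion.

\begin{defin}
A system $X$ is {\bf $Z$-proper} if $\Stab(x)=\Stab^0(x)\in Z$ for all $x\in X$.
\end{defin}

\begin{theorem}\label{main}
For every URS $Z$ of a countable group $\G$ there is a minimal $Z$-proper system
$X\subset[0,1]^\G$ with $\Stab(X)=Z$. In particular, $Z$ is the stability system
of $X$.
\end{theorem}

\noindent
This contains Theorem 1 of \cite{E1}. Independently of Elek, Matte Bon and
Tsankov \cite{MT} solved the problem for all locally compact groups. Their proof
in the discrete case is the simplest earlier one known to us. They take
$H\in Z$, choose a $3$-coloring of $\G/H$ for each element of $\G$, extend these
colorings to the Stone--\v{C}ech compactification, and then obtain a metrizable
quotient from a separable invariant algebra of functions. Later Elek
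\cite[Sections 2 and 3]{E2} worked with a space of Cantor-colored coset spaces,
concatenating the colorings of an infinite sequence of graphs.

We keep the principle behind these proofs, which goes back to Ellis
\cite{Ellis}: if the colors tell $x$ from $gx$ uniformly in $x$, then $g$ gains
no unwanted fixed points in the limit. The simplification is that a single
function $\G/H\to[0,1]$ serves all $g$ at once. It exists because intervals of
total length less than $1$ cannot cover $[0,1]$, and its orbit closure is
metrizable from the start.

The proof in \cite{E1} gives more than Theorem \ref{main}, namely a system over a
finite alphabet, which the two arguments above do not provide. We prove this
form as well.

\begin{theorem}\label{finite}
Suppose that $\G$ has a symmetric generating set with $d\geq 1$ elements, where
$d$ is finite. Then for every URS $Z$ of $\G$ there is a minimal $Z$-proper system
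$X\subset K^\G$ with $\Stab(X)=Z$, where $|K|=4d^3+d+1$. It is isomorphic to a
Bernoulli subshift of $Z$ in the sense of \cite{E1}.
\end{theorem}

\noindent
Elek's proof builds on \cite{AGHR} and \cite{ABT}. It finds nonrepetitive
colorings of finite graphs by the Local Lemma, passes to infinite graphs by
compactness, and extracts a repetitive path from any symmetry of a limit graph.
Rosenfeld's counting method \cite{Ros} can replace the Local Lemma in the first
of these steps. Suitable colorings with fewer colors are given by the
long multiscale construction of \'Alvarez L\'opez and Barral Lij\'o \cite{AB}.
For $Z=\{\{1\}\}$ two colors suffice, by Gao, Jackson and Seward \cite{GJS};
shorter proofs are in \cite{ABT} and \cite{Bern}.

We need none of these tools. We color the cosets one by one in breadth-first
order, keeping one finite sum below $1$. Choosing greedily against a weight
function is an old idea, found in Erd\H{o}s and Selfridge \cite{ES} and, for
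one-dimensional subshifts, in Miller \cite{Mil}. What we add is a weight for
which this works on every Schreier graph.

Theorem \ref{main} is proved completely in Subsection \ref{sep} and Section
\ref{real}. The remaining parts are needed only for Theorem \ref{finite}. No
result of the papers cited above is used.

\section{Colored coset spaces}
\subsection{Separating colorings and stabilizers}\label{sep}
Fix a URS $Z$ and a subgroup $H\in Z$, and let $V=\G/H$. For a compact metric
space $(A,\rho)$, the product $A^\G$ is a system under the shift
$(gf)(\ga)=f(\ga g)$.

\begin{defin}
A coloring $c:V\to A$ is {\bf uniformly separating} if for each $g\in\G$ there
are a nonempty finite set $F_g\subset\G$ and a number $\e_g>0$ such that
$$\max_{\ga\in F_g}\rho\big(c(\ga gx),c(\ga x)\big)\geq\e_g
\qquad\mbox{for all $x\in V$ with $gx\neq x$.}$$
\end{defin}

\begin{propo}\label{closure}
If $V$ has a uniformly separating coloring $c:V\to A$, then $A^\G$ contains a
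minimal $Z$-proper system $X$ on which $\Stab$ is continuous and has image $Z$.
\end{propo}

\begin{proof}
For $x\in V$ define $c_x\in A^\G$ by $c_x(\ga)=c(\ga x)$. Then $gc_x=c_{gx}$, so
the closure $Y$ of $\{c_x\mid x\in V\}$ is a system. For $g\in\G$, the sets
$$\Fix(g)=\{f\in Y\mid gf=f\}\,,\qquad
M_g=\Big\{f\in Y\,\Big|\,\max_{\ga\in F_g}\rho\big(f(\ga g),f(\ga)\big)\geq\e_g\Big\}$$
are closed and disjoint. The point $c_x$ lies in the first if $gx=x$, and in the
second otherwise. Hence the two sets cover $Y$, and $\Fix(g)$ is clopen in $Y$.
It follows that $\Stab:Y\to\Sub(\G)$ is continuous. Moreover
$\Stab(c_x)=\Stab(x)$ is a conjugate of $H$, so $\Stab(Y)\subset Z$.

Let $X\subset Y$ be any minimal subsystem. Each $\Fix(g)\cap X$ is open in $X$,
so $\Stab=\Stab^0$ on $X$. Finally, $\Stab(X)$ is a nonempty compact invariant
subset of $Z$, and therefore equals $Z$.
\end{proof}

\subsection{Bernoulli subshifts of a URS}
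Now let $\G$ be finitely generated and let $K$ be a finite set. The space
$B^K(Z)$ of \cite{E1} consists of the Schreier graphs of the subgroups $L\in Z$,
rooted at the coset $L$, with edges labeled by generators and with a vertex
coloring $\G/L\to K$. Two such graphs are close if they agree on a large ball
around the root, and $g\in\G$ acts by moving the root to $gL$. The
{\bf Bernoulli subshifts of $Z$} are the closed invariant subsets of $B^K(Z)$.

\begin{lemma}\label{translate}
A system $X\subset K^\G$ on which $\Stab$ is continuous and takes values in $Z$
is isomorphic to a Bernoulli subshift of $Z$.
\end{lemma}

\begin{proof}
Send $f\in X$ to the Schreier graph of $L=\Stab(f)$, giving the vertex $\ga L$
the color $f(\ga)$. This is well defined, as $f(\ga h)=f(\ga)$ for $h\in L$. The
map is injective, and it is equivariant because the vertex $\ga gL$ has color
$(gf)(\ga)$. A ball around the root depends only on the restrictions of $L$ and
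$f$ to a finite subset of $\G$, so the map is continuous. Since $X$ is compact,
it is a homeomorphism onto a closed invariant set.
\end{proof}

\section{Real colors and the proof of Theorem \ref{main}}\label{real}
Choose numbers $\e_g>0$, $g\in\G$, with $\sum_{g}\e_g<1/4$.

\begin{propo}\label{interval}
There is a coloring $c:V\to[0,1]$ such that $|c(gx)-c(x)|\geq\e_g$ whenever
$gx\neq x$.
\end{propo}

\begin{proof}
Enumerate $V$ and color its points in turn. When the turn of $x$ comes, forbid
for each $g\in\G$ the open intervals of radius $\e_g$ around $c(gx)$ and
$c(g^{-1}x)$, as far as these two colors are already defined. The forbidden
intervals have total length at most $4\sum_g\e_g<1$, so we can choose
$c(x)\in[0,1]$ outside all of them. If $gx\neq x$, the required inequality is
enforced when the later of $x$ and $gx$ is colored.
\end{proof}

\noindent
This coloring is uniformly separating, with $F_g=\{1\}$. Proposition
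\ref{closure} now gives Theorem \ref{main}. \qed

\section{Finitely many colors and the proof of Theorem \ref{finite}}
\subsection{The breadth-first order}
Let $Q$ be a symmetric generating set of size $d$. Write $|g|$ for the word
length, put $\dist(x,y)=\min\{|g|\,\mid\, gx=y\}$ on $V$, and let $o\in V$ be the
coset $H$. Order the words over $Q$ by length, and words of equal length
lexicographically. Let $w(x)$ be the first word $(s_1,\dots,s_n)$ with
$x=s_n\cdots s_1o$, and write $y<x$ if $w(y)$ precedes $w(x)$. This arranges $V$
in a finite or infinite sequence beginning with $o$.

For $x\neq o$, let $s(x)$ be the last letter of $w(x)$, and call
$x'=s(x)^{-1}x$ the {\bf parent} of $x$. Deleting the last letter of $w(x)$
leaves $w(x')$, since an earlier word for $x'$ would extend to an earlier word
for $x$. Thus $x'<x$, and
\begin{equation}\label{order}
\mbox{if $o<y<x$ and $s(y)=s(x)$, then $y'<x'$.}
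\end{equation}
Give the pair $x,y$ the weight $\lambda(x,y)=(2d)^{-\dist(x,y)}$. At most $d^n$
points lie at distance $n$ from $x$, and $\dist(x',y')\leq\dist(x,y)+2$ for
$x,y\neq o$. Therefore
\begin{equation}\label{weights}
\sum_{y\neq x}\lambda(x,y)\leq 1\qquad\mbox{and}\qquad
\lambda(x,y)\leq 4d^2\,\lambda(x',y')\,.
\end{equation}

\subsection{The greedy rule}
Put $k=4d^2+1$ and $K=\{*\}\cup(Q\times\{1,\dots,k\})$.

\begin{propo}\label{greedy}
There is a coloring $c:V\to K$ such that for any distinct $x,y\in V$ we have
$c(\ga x)\neq c(\ga y)$ for some $\ga\in\G$ with $|\ga|\leq(2d)^{\dist(x,y)}$.
\end{propo}

\begin{proof}
We set $c(o)=*$, and each $x\neq o$ will get a color of the form $(s(x),i)$.
For $y<x$, count the steps towards the root during which the colors of $x$ and
$y$ agree:
$$m(x,y)=\begin{cases}0&\mbox{if $c(x)\neq c(y)$,}\\
1+m(x',y')&\mbox{if $c(x)=c(y)$.}\end{cases}$$
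In the second case $y\neq o$ and $s(y)=s(x)$, so $y'<x'$ by (\ref{order}). Hence
$m(x,y)$ is defined as soon as the points up to $x$ are colored. In that case,
too, the same generator takes $x$ to $x'$ and $y$ to $y'$. By induction,
$c(\ga x)\neq c(\ga y)$ for some $\ga$ with $|\ga|\leq m(x,y)$. So it suffices to
choose the colors in such a way that
\begin{equation}\label{potential}
\Phi(x):=\sum_{y<x}m(x,y)\,\lambda(x,y)\leq 1\qquad\mbox{for all $x\in V$,}
\end{equation}
because this gives $m(x,y)\leq(2d)^{\dist(x,y)}$.

We have $\Phi(o)=0$. Let $x\neq o$, and suppose that the earlier points are
colored and satisfy (\ref{potential}). Let $\Phi_i$ be the value that $\Phi(x)$
takes if we put $c(x)=(s(x),i)$, and let $E=\{y\mid o<y<x,\ s(y)=s(x)\}$. A point
of $E$ contributes to exactly one of the $\Phi_i$, and other points contribute
to none. The map $y\mapsto y'$ is injective on $E$, and $y'<x'$ there. So by
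(\ref{weights}),
$$\sum_{i=1}^k\Phi_i=\sum_{y\in E}\big(1+m(x',y')\big)\,\lambda(x,y)
\leq 1+4d^2\,\Phi(x')\leq k\,.$$
Thus $\Phi_i\leq 1$ for some $i$, and we put $c(x)=(s(x),i)$.
\end{proof}

\noindent
Give $K$ the discrete metric. Since $\dist(x,gx)\leq|g|$, this coloring is
uniformly separating, with $\e_g=1$ and
$F_g=\{\ga\,\mid\,|\ga|\leq(2d)^{|g|}\}$. Proposition \ref{closure} and Lemma
\ref{translate} now give Theorem \ref{finite}. \qed

\end{document}
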